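\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Ginf}{\ensuremath{\mathbf{G3PDL}^{\infty}}}
\newcommand{\Gcyc}{\ensuremath{\mathbf{G3PDL}^{\omega}}}
\newcommand{\Hcyc}{\ensuremath{\mathbf{G3H}^{\omega}}}
\newcommand{\FL}{\mathsf{FL}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}[1]{\mathrel{R_{#1}}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\unf}{\rightsquigarrow}
\newcommand{\rel}[2]{\xrightarrow{#1}_{#2}}

\begin{document}

\title{Cyclic Labelled Proofs for Propositional Dynamic Logic: Cut-free Completeness, Converse and Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that Docherty and Rowe's cyclic labelled calculus {\Gcyc} is cut-free complete for all sequents of PDL. This settles their conjecture, which concerned test-free formulas. Every valid formula of length $n$ has a cut-free proof with two labels and $2^{O(n)}$ nodes, and both bounds are optimal. Cut-free completeness is lost when converse is added. With cut, however, we obtain a sound and complete cyclic calculus for PDL with intersection, converse, nominals and the universal program.
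\end{abstract}

\section{Introduction}

Propositional Dynamic Logic (PDL), introduced by Fischer and Ladner \cite{FL79}, has a modality for every regular program. Iteration is the source of both its expressive power and its proof-theoretic difficulty. It denotes a reflexive-transitive closure, which no first-order frame condition describes, so the labelled calculi that treat many modal logics uniformly \cite{Negri05} do not apply to it directly.

Docherty and Rowe \cite{DR19} met this difficulty by combining labels with non-wellfounded proofs. They showed that their infinitary calculus {\Ginf} is cut-free complete, and that its cyclic subsystem {\Gcyc} proves every valid formula with the help of cut. They conjectured that cut is unnecessary for formulas without tests. They also raised the problems of treating the full logic and of adding converse and intersection. Their soundness proof relies on the finite model property, which intersection destroys.

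We prove the conjecture with no restrictions. Every valid sequent has a cut-free {\Gcyc} proof, whatever tests and relational atoms it contains (Theorem~\ref{thm:main}). For a sequent of length $n$ with $\ell$ labels, the proof has $2^{O(\ell n)}$ nodes and uses at most $\max(\ell,2)$ labels. For formulas these bounds are optimal (Theorem~\ref{thm:lower}).

We then turn to the additional program constructs. Under the natural rules for converse, a simple valid sequent has a cut-free infinitary proof but no cut-free cyclic one (Theorem~\ref{thm:converse}). With cut, completeness can be recovered for a much larger logic. We extend {\Gcyc} to intersection, converse, nominals and the universal program, and prove the extension sound and complete for standard models (Theorems~\ref{thm:sound} and~\ref{thm:hybrid}). Its proofs may use labels as nominals inside cut formulas even when the end sequent does not. We do not know whether this can be avoided.

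All proofs are given in the appendix.

\paragraph*{Related Work.}
Cut-free cyclic systems for PDL \emph{without} labels are known; see Das and Girlando \cite{DG22} and Borzechowski et al.\ \cite{BGH26}. Acclavio et al.\ \cite{AMP24} prove cut elimination for a non-wellfounded unlabelled system. Our proof of Theorem~\ref{thm:main} carries established ideas into the labelled calculus: Pratt's elimination method \cite{Pratt79}, the focus on a single eventuality of Lange and Stirling \cite{LS01,Lange03}, and the unfolding of a program up to its atomic actions, as in \cite{BGH26}. The additions here are the treatment of arbitrary relational contexts under the trace condition of \cite{DR19}, and the tight bounds. The lower bound is a bottleneck argument in the style of Haken \cite{Haken85}.

Kloibhofer et al.\ \cite{KTV25} give an unlabelled cyclic system for converse PDL that uses analytic cut. Theorem~\ref{thm:converse} shows that labels do not remove the need for cut. It parallels Das and Girlando's cut-free incompleteness theorem \cite{DG22} for the transitive closure calculus of Cohen and Rowe \cite{CR18}.

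Passy and Tinchev \cite{PT91} treat intersection using nominals and an infinitary rule, and we borrow their device of a model made of names. Balbiani and Vakarelov \cite{BV03} axiomatise PDL with intersection but without converse. With both constructs the logic is decidable \cite{Lutz05,GLL09}, but we know of no earlier complete finitary calculus for it. Our argument first establishes completeness for non-standard models, as Cohen and Rowe do for their calculus. The main step is then to make such a model standard. It combines the use of induction by Kozen and Parikh \cite{KP81} with tree-like models in the spirit of \cite{GLL09}.

\section{PDL: Syntax and Semantics}

\begin{definition}[Syntax]
Formulas and programs are generated from atomic propositions $p$ and atomic programs $a$ by
\[
\varphi ::= \bot \mid p \mid \varphi\wedge\varphi \mid \varphi\vee\varphi \mid \varphi\to\varphi \mid [\alpha]\varphi,
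\qquad
\alpha ::= a \mid \alpha;\alpha \mid \alpha\cup\alpha \mid \varphi? \mid \alpha^* .
\]
\end{definition}
We abbreviate $\neg\varphi=\varphi\to\bot$, $\top=\neg\bot$ and $\langle\alpha\rangle\varphi=\neg[\alpha]\neg\varphi$. A \emph{box} is a formula $[\alpha]\varphi$. \emph{Length} is the number of symbol occurrences.

\begin{definition}[Semantics]
A model $\m$ has a nonempty set of states, a set $p^\m$ for each $p$, and a relation $a^\m$ for each $a$. The connectives are classical, and $s\in([\alpha]\varphi)^\m$ iff every $\alpha^\m$-successor of $s$ lies in $\varphi^\m$. The operations $;$, $\cup$ and $^*$ denote composition, union and reflexive-transitive closure, and $(\varphi?)^\m$ is the identity on $\varphi^\m$.
\end{definition}

\begin{definition}[Unfolding]
The \emph{unfolding steps} are
\begin{gather*}
[\alpha;\beta]\varphi\unf[\alpha][\beta]\varphi,\qquad
[\alpha\cup\beta]\varphi\unf[\alpha]\varphi,\qquad
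[\alpha\cup\beta]\varphi\unf[\beta]\varphi,\\
[\alpha^*]\varphi\unf\varphi,\qquad
[\alpha^*]\varphi\unf[\alpha][\alpha^*]\varphi,\qquad
[\psi?]\varphi\unf\varphi .
\end{gather*}
The last step has \emph{guard} $\psi$. A formula is \emph{final} if it is not a box or has the form $[a]\varphi$. An \emph{exit} of $\theta$ is a pair $(T,\chi)$ such that $\chi$ is final and is reached from $\theta$ by zero or more steps whose set of guards is $T$.
\end{definition}

The Fischer--Ladner closure of a set of formulas is its closure under subformulas, including those in tests, and under $\unf$. For formulas of total length $n$ it has $O(n)$ members \cite{FL79}.

\section{The Labelled Sequent Calculus}

We recall the systems of \cite{DR19}. Fix a countably infinite set of labels $x,y,z,\dots$. An \emph{expression} is a labelled formula $x:\varphi$ or a relational atom $x\R{a}y$. A sequent $\Gamma\seq\Delta$ consists of two finite sets of expressions. A model, with a valuation of labels as states, \emph{falsifies} the sequent if it makes all of $\Gamma$ true and all of $\Delta$ false. A sequent is \emph{valid} if it cannot be falsified. The substitution $\{x/y\}$ replaces $x$ by $y$.

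The rules are in Fig.~\ref{fig:rules}. As sequents are made of sets, a principal expression may also belong to the context. We then say that the rule \emph{keeps} it.

\begin{figure}[t]
\small
\begin{gather*}
\frac{}{A\seq A}\,(\mathrm{Ax})\qquad
\frac{}{x:\bot\seq{}}\,(\bot)\qquad
\frac{\Gamma\seq\Delta}{A,\Gamma\seq\Delta}\,(\mathrm{WL})\qquad
\frac{\Gamma\seq\Delta}{\Gamma\seq\Delta,A}\,(\mathrm{WR})\\[1ex]
\frac{\Gamma\seq\Delta}{\Gamma\{x/y\}\seq\Delta\{x/y\}}\,(\mathrm{Subst})\qquad
\frac{\Gamma\seq\Delta,A\qquad A,\Sigma\seq\Pi}{\Gamma,\Sigma\seq\Delta,\Pi}\,(\mathrm{Cut})\\[1ex]
\frac{y:\varphi,\Gamma\seq\Delta}{x:[a]\varphi,\ x\R{a}y,\Gamma\seq\Delta}\,(\square\mathrm{L})\qquad
\frac{x\R{a}y,\Gamma\seq\Delta,y:\varphi}{\Gamma\seq\Delta,x:[a]\varphi}\,(\square\mathrm{R})\\[1ex]
\begin{array}{l|l|l}
\text{principal formula}&\ \text{left rule}&\ \text{right rule}\\\hline
\varphi\wedge\psi&\ (\varphi,\psi\seq)&\ (\seq\varphi)\ (\seq\psi)\\
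\varphi\vee\psi&\ (\varphi\seq)\ (\psi\seq)&\ (\seq\varphi,\psi)\\
\varphi\to\psi\text{ or }[\varphi?]\psi\ &\ (\seq\varphi)\ (\psi\seq)&\ (\varphi\seq\psi)\\
{}[\alpha;\beta]\varphi&\ ([\alpha][\beta]\varphi\seq)&\ (\seq[\alpha][\beta]\varphi)\\
{}[\alpha\cup\beta]\varphi&\ ([\alpha]\varphi,[\beta]\varphi\seq)&\ (\seq[\alpha]\varphi)\ (\seq[\beta]\varphi)\\
{}[\alpha^*]\varphi&\ (\varphi,[\alpha][\alpha^*]\varphi\seq)\ &\ (\seq\varphi)\ (\seq[\alpha][\alpha^*]\varphi)
\end{array}
\end{gather*}
\caption{The rules of \cite{DR19}. In ($\square$R), $y$ does not occur in the conclusion. Each bracket in the table is one premise. It lists the formulas added to the context, all with the label of the principal formula.}
\label{fig:rules}
\end{figure}

\begin{definition}[Trace]
A \emph{trace value} is a formula $x:[\alpha_1]\cdots[\alpha_k][\beta^*]\varphi$ in a succedent, with the suffix $[\beta^*]\varphi$ marked and $k\ge0$. A \emph{trace} follows a path by a sequence of trace values. A value that is not principal passes unchanged to the premise, except that at (Subst) it passes to a value of which it is the instance. A value that is principal for a right rule for a box passes to the formula that the rule adds to the succedent, provided the marked suffix is retained. The trace \emph{progresses} when a value with $k=0$ passes in this way to $x:[\beta][\beta^*]\varphi$.
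\end{definition}

\begin{definition}[Proof]
The \emph{trace condition} requires every infinite path to have a tail followed by a trace that progresses infinitely often. A {\Ginf} proof is a possibly infinite tree of rule instances satisfying this condition. A \emph{derivation} is a finite rooted graph of rule instances, possibly with open leaves, satisfying it. A {\Gcyc} proof is a derivation without open leaves.
\end{definition}

In \cite{DR19} a cyclic proof is a finite tree whose buds point to arbitrary internal nodes. A graph is put in this form by choosing a spanning tree and turning each other edge into a bud or a copy of an axiom. This at most triples its size. We \emph{link} derivations by identifying an open leaf with a root that carries the same sequent. If the links form no cycle, the result is again a derivation.

The next lemma supplies the traces for our cut-free proofs.

\begin{lemma}[Threads]\label{lem:thread}
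Suppose that a succedent formula is followed along an infinite path. Suppose it is unchanged when not principal, is rewritten by a right rule for a box when principal, and is rewritten infinitely often. Then a tail of the path has an infinitely progressing trace.
\end{lemma}

\section{Cut-free Completeness}

Fix a sequent $S$ of length $n$ with $\ell\ge1$ labels. Let $L$ be a set of $\max(\ell,2)$ labels containing those of $S$, and let $\FL$ be the closure of its formulas. An \emph{$S$-sequent} is built from relational atoms of $S$ and formulas $z:\varphi$ with $z\in L$ and $\varphi\in\FL$.

Call a quantity \emph{small} if it is $2^{O(\ell n)}$. The number of $S$-sequents is small. A derivation is \emph{plain} if its size is small, its labels lie in $L$, and it uses neither (Cut) nor (Subst). We write $z:T$ for $\{z:\psi\mid\psi\in T\}$.

\subsection{Saturation}

A program such as $(a^*)^*$ or $(p?)^*$ can be unfolded forever at one label. On the left, keeping the principal formula lets us stop when nothing new is added. On the right, the loops satisfy the trace condition, so only the exits remain to be proved.

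\begin{lemma}[Unfolding]\label{lem:unfold}
Every $S$-sequent $\Gamma\seq\Delta,z:\theta$ has a plain derivation whose open leaves are $\Gamma,z:T\seq\Delta,z:\chi$, for the exits $(T,\chi)$ of $\theta$. Along each path, $z:\theta$ is rewritten by unfolding steps, and no final formula is principal. The set $\Delta$ may contain $z:\theta$.
\end{lemma}

\begin{definition}[Saturated Sequent]
An $S$-sequent $\Gamma\seq\Delta$ is \emph{saturated} if:
\begin{enumerate}
\item[(S1)] $\Gamma\cap\Delta=\emptyset$, and $\Gamma$ contains no $z:\bot$;
\item[(S2)] whenever it is the conclusion of a Boolean rule or a left rule for a box that keeps its principal expressions, some premise is $\Gamma\seq\Delta$ itself;
\item[(S3)] each $z:\theta\in\Delta$ has an exit $(T,\chi)$ with $z:T\subseteq\Gamma$ and $z:\chi\in\Delta$.
\end{enumerate}
\end{definition}

\begin{lemma}[Saturation]\label{lem:sat}
Every $S$-sequent has a plain derivation whose open leaves are saturated sequents that extend it and have the same relational atoms. On a path to an open leaf, no succedent formula $z:[a]\varphi$ is principal or removed.
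\end{lemma}

\subsection{Elimination}

\begin{definition}[Candidate Model]
Let $W$ be a nonempty set of saturated sequents $H=(\Gamma_H\seq\Delta_H)$. The model $\m_W$ has states $(H,z)\in W\times L$. The atom $p$ holds at $(H,z)$ iff $z:p\in\Gamma_H$. There is an $a$-edge from $(H,z)$ to $(H',z')$ iff
\begin{enumerate}
\item $z':\varphi\in\Gamma_{H'}$ whenever $z:[a]\varphi\in\Gamma_H$; and
\item if $H=H'$, then the atom $z\R{a}z'$ is not in $\Delta_H$.
\end{enumerate}
\end{definition}

\begin{definition}[Fulfilment]
We define inductively when $\theta$ is \emph{fulfilled} at $(H,z)$. This holds if:
\begin{enumerate}
\item[(F1)] $\theta$ is not a box and $z:\theta\in\Delta_H$; or
\item[(F2)] $\theta=[a]\theta'$ and $\theta'$ is fulfilled at an $a$-successor of $(H,z)$; or
\item[(F3)] $\theta\unf\theta'$, the formula $\theta'$ is fulfilled at $(H,z)$, and $z:\psi\in\Gamma_H$ if the step has a guard $\psi$.
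\end{enumerate}
A sequent $H\in W$ is \emph{defective} if some $[a]\theta$ with $z:[a]\theta\in\Delta_H$ is not fulfilled at $(H,z)$.
\end{definition}

A set without defects yields countermodels, while a defect yields a derivation.

\begin{lemma}[Countermodels]\label{lem:truth}
If no member of $W$ is defective, then $\m_W$ falsifies each $H\in W$ under the valuation $z\mapsto(H,z)$.
\end{lemma}

\begin{lemma}[Elimination]\label{lem:elim}
Every defective $H\in W$ has a plain derivation whose open leaves are saturated sequents outside $W$.
\end{lemma}

The derivation in Lemma~\ref{lem:elim} follows one unfulfilled box. It discards all labels but one before each use of ($\square$R), which is why two labels suffice. Removing defective sequents repeatedly gives the main result.

\begin{theorem}[Cut-free Completeness of {\Gcyc}]\label{thm:main}
Given a sequent $S$ of length $n$ with $\ell\geq 1$ labels, one can construct in time $2^{O(\ell n)}$ either a finite countermodel or a {\Gcyc} proof of $S$. The proof has $2^{O(\ell n)}$ nodes, uses at most $\max(\ell,2)$ labels in total, and contains neither (Cut) nor (Subst).
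\end{theorem}

\begin{corollary}
For every valid PDL formula $\varphi$ of length $n$, the sequent ${}\seq x:\varphi$ has a cut-free {\Gcyc} proof with two labels and $2^{O(n)}$ nodes. In particular, the conjecture of \cite{DR19} holds.
\end{corollary}

\section{Limits of Cut-free Proofs}

\subsection{Proof Size}

Let $c=a\cup b$ and $k\ge1$. Define
\begin{gather*}
\lambda_k=[a][c^*]p_k\wedge[b][c^*]q_k,\qquad
\lambda_i=([a][c^*]p_i\wedge[b][c^*]q_i)\wedge[c]\lambda_{i+1}\quad(i<k),\\
\kappa=\textstyle\bigwedge_{i=1}^k(p_i\vee q_i),\qquad
\theta_k=\lambda_1\to[c]^k\kappa ,
\end{gather*}
where $[c]^k$ is a string of $k$ boxes. The formula $\theta_k$ is test-free and has length $O(k)$. It is valid: given $\lambda_1$, the $i$-th step of a $c$-path makes $p_i$ or $q_i$ true from then on. A cut-free proof has to remember all $k$ choices at once.

\begin{theorem}[Lower Bound]\label{thm:lower}
Every cut-free {\Ginf} or {\Gcyc} proof of ${}\seq x:\theta_k$ contains at least $2^k$ distinct sequents, each with at least two labels.
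\end{theorem}

\subsection{Converse}

Add programs $a^-$, denoting the converse of $a$, with the rules
\[
\frac{y:\varphi,\Gamma\seq\Delta}{x:[a^-]\varphi,\ y\R{a}x,\Gamma\seq\Delta}
\qquad
\frac{y\R{a}x,\Gamma\seq\Delta,y:\varphi}{\Gamma\seq\Delta,x:[a^-]\varphi}\ (y\text{ fresh}).
\]
Traces treat these as they treat ($\square$L) and ($\square$R). Old labels can now become relevant again, so they cannot be discarded.

\begin{theorem}[Failure for Converse]\label{thm:converse}
With these rules, the valid sequent
\[
x:p\seq x:[a^*]\langle(a^-)^*\rangle p
\]
has a cut-free infinitary proof. It has no cut-free proof in which the number of labels per sequent is bounded, and hence no cut-free cyclic proof.
\end{theorem}

\section{Intersection, Converse and Nominals}

We now add the programs $\alpha\cap\beta$, $\alpha^-$ and $\U$, denoting intersection, converse and the universal relation. A label $x$ may also be used as a formula, a \emph{nominal}, which is true exactly at the state assigned to $x$. Thus $x:y$ expresses equality. Relational atoms $x\R{\alpha}y$ may contain any program. Substitution and freshness refer to all occurrences of a label.

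\begin{definition}[The System {\Hcyc}]
The cyclic system {\Hcyc} has the rules of Fig.~\ref{fig:rules}, with ($\square$L) and ($\square$R) allowed for every program, and the rules
\begin{gather*}
\frac{}{{}\seq x:x}\,({=}\mathrm{R})\qquad
\frac{\Gamma\{x/y\}\seq\Delta\{x/y\}}{x:y,\ \Gamma\seq\Delta}\,({=}\mathrm{L})\qquad
\frac{}{{}\seq x\R{\U}y}\\[1ex]
\frac{x\R{\alpha}y,\ x\R{\beta}y,\ \Gamma\seq\Delta}{x\R{\alpha\cap\beta}y,\ \Gamma\seq\Delta}\qquad
\frac{\Gamma\seq\Delta,x\R{\alpha}y\qquad\Gamma\seq\Delta,x\R{\beta}y}{\Gamma\seq\Delta,x\R{\alpha\cap\beta}y}\\[1ex]
\frac{y\R{\alpha}x,\ \Gamma\seq\Delta}{x\R{\alpha^-}y,\ \Gamma\seq\Delta}\qquad
\frac{\Gamma\seq\Delta,y\R{\alpha}x}{\Gamma\seq\Delta,x\R{\alpha^-}y}
\end{gather*}
At $({=}\mathrm{L})$ a trace value $\tau$ passes to $\tau\{x/y\}$. Traces are otherwise defined as before.
\end{definition}

Soundness follows by infinite descent \cite{BS11}. We measure a false formula by the length of its shortest refutation, so no finiteness assumption on models is needed.

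\begin{theorem}[Soundness]\label{thm:sound}
Every sequent provable in {\Hcyc} is valid. The same holds for non-regular proofs.
\end{theorem}

For completeness we use an induction principle whose invariant may mention the current state as a nominal. Cycles through (Subst) provide it.

\begin{lemma}[Induction]\label{lem:ind}
Fix $\varphi$ and $z$, and write $A(x)$ for $x:\varphi\{z/x\}$. Let $z_1,z_2$ be distinct labels, different from $x,y,z$ and not occurring in $\Gamma,\Delta,\alpha,\varphi$. If
\[
\Gamma,A(z_1),z_1\R{\alpha}z_2\seq\Delta,A(z_2)
\]
is provable in {\Hcyc}, then so is $\Gamma,A(x),x\R{\alpha^*}y\seq\Delta,A(y)$.
\end{lemma}

\begin{definition}[Quasi-model]
A \emph{quasi-model} $N$ has a set of states, a surjective valuation of labels, a set $\varphi^N$ for each formula, and a relation $\alpha^N$ for each program. It obeys all semantic clauses except that for iteration, which is replaced by:
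\begin{enumerate}
\item[(Q1)] $(\alpha^*)^N$ is reflexive and transitive and contains $\alpha^N$;
\item[(Q2)] every definable set closed under $\alpha^N$ is closed under $(\alpha^*)^N$.
\end{enumerate}
A set $X$ is \emph{definable} if there are $\varphi$ and $z$ such that, for each label $x$, the state named by $x$ lies in $X$ iff $x:\varphi\{z/x\}$ is true in $N$.
\end{definition}

\begin{lemma}[Named Models]\label{lem:named}
Every sequent not provable in {\Hcyc} is falsified by a quasi-model.
\end{lemma}

In a quasi-model, $(\alpha^*)^N$ may relate states that no finite $\alpha^N$-path connects. We repair this by gluing copies of $N$ into a tree, along tuples that satisfy the same programs from a suitable finite set. Condition (Q2) shows that the missing paths appear. The harder part is to show that no unwanted paths or intersections appear. We do this by folding each computation back into a single copy.

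\begin{lemma}[Standardisation]\label{lem:standard}
Every sequent falsified by a quasi-model is falsified by a model.
\end{lemma}

Lemmas~\ref{lem:named} and~\ref{lem:standard} together give the following.

\begin{theorem}[Completeness of {\Hcyc}]\label{thm:hybrid}
Every valid sequent of PDL with intersection, converse, nominals and the universal program has a {\Hcyc} proof.
\end{theorem}

\section{Conclusion}

The calculus {\Gcyc} needs neither cut nor substitution for any valid sequent, and the worst-case size of cut-free proofs of formulas is $2^{\Theta(n)}$. Converse makes cut necessary. With cut, the same trace condition suffices for intersection, converse and nominals together.

Two questions remain. First, our lower bound matches the upper bound only when the number $\ell$ of labels is fixed, and we have not determined the exact dependence on $\ell$. Second, Docherty and Rowe suggested that labels might replace nominals altogether in the treatment of intersection. Theorem~\ref{thm:hybrid} does not settle this, since its induction invariants contain nominals.

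\appendix
\section*{Appendix: Proofs}

\subsection*{Cut-free Completeness}

\begin{proof}[of Lemma~\ref{lem:thread}]
View the formula as a stack of programs on top of a formula that is not a box. Each rewriting is an unfolding step or removes an atomic program, and so acts on the top of the stack. All the formulas lie in a finite closure. Hence there is a least height $h\ge1$ at which rewriting occurs infinitely often, and eventually the height is always at least $h$.

From then on the lowest $h-1$ entries are fixed, and entry $h$ can change only when it is on top. It is never removed. If it is a composition or a choice, rewriting replaces it by a proper subprogram, which can happen only finitely often. So it is eventually a fixed iteration $\beta^*$. Mark the suffix starting there. This gives a trace that progresses at each rewriting at height $h$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:unfold}]
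Take as nodes the pairs $(T,\chi)$, with $\chi$ final or not, such that $\theta$ unfolds to $\chi$ with set of guards $T$. The node $(T,\chi)$ carries $\Gamma,z:T\seq\Delta,z:\chi$, and the root is $(\emptyset,\theta)$. If $\chi$ is final, the node is an open leaf. Otherwise apply the right rule for $z:\chi$ in the context $\Gamma,z:T\seq\Delta$. Its premises are carried by the nodes obtained by one more unfolding step. There are at most $|\FL|\cdot2^{|\FL|}$ nodes, and Lemma~\ref{lem:thread} applies to every infinite path. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:sat}]
Assign one derivation to each unsaturated $S$-sequent. If (S1) fails, use weakenings and an axiom. Otherwise, if (S2) fails, use the offending rule instance. Otherwise (S3) fails for some $z:\theta$, and we use Lemma~\ref{lem:unfold}, keeping $z:\theta$ in the context.

In each case the open leaves are $S$-sequents that properly extend the root and have the same relational atoms. Link each unsaturated leaf to the derivation assigned to it. The links form no cycle, and we use a small number of plain derivations. A succedent formula $z:[a]\varphi$ can be principal or removed only in the first case, which has no open leaves. \qed
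\end{proof}

\begin{proof}[of Lemma~\ref{lem:truth}]
A relational atom of $\Gamma_H$ is true by (S1) and by (S2) for ($\square$L). One of $\Delta_H$ is false by the definition of edges.

We show by induction on the length of $\theta$ that, for all $H$ and $z$, the formula $\theta$ is true at $(H,z)$ if $z:\theta\in\Gamma_H$, and false there if $z:\theta\in\Delta_H$. Atoms, $\bot$ and the connectives follow from (S1) and (S2).

Let $z:[\alpha]\varphi\in\Gamma_H$. It suffices to prove the following for all subprograms $\beta$ of $\alpha$ and all formulas $\xi$: if $z_1:[\beta]\xi\in\Gamma_{H_1}$ and $(H_2,z_2)$ is a $\beta$-successor of $(H_1,z_1)$, then $z_2:\xi\in\Gamma_{H_2}$. We use an inner induction on $\beta$. The atomic case holds by the definition of edges. Composition and choice follow from (S2). Iteration follows from (S2) by induction on the number of iterations. If $\beta=\psi?$, then $\psi$ is true at $(H_1,z_1)$, so $z_1:\psi\notin\Delta_{H_1}$ by the outer hypothesis. Then (S2) gives $z_1:\xi\in\Gamma_{H_1}$.

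Now let $z:\theta\in\Delta_H$, where $\theta=[\alpha_1]\cdots[\alpha_k]\chi$, $k\ge1$, and $\chi$ is not a box. Final formulas of $\Delta_H$ are fulfilled, by (F1) and the absence of defects. So $\theta$ is fulfilled, by (S3) and (F3). This gives a finite sequence of uses of (F2) and (F3), ending in (F1). These steps rewrite only leading boxes, so the last formula is $\chi$ and each guard is tested in some $\alpha_i$. By the induction hypothesis, the guards are true and $\chi$ is false at the states concerned. Reading the sequence backwards shows that $\theta$ is false at $(H,z)$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:elim}]
Let $B$ be the set of triples $(H,z,[a]\theta)$ such that $H\in W$, $z:[a]\theta\in\Delta_H$, and $[a]\theta$ is not fulfilled at $(H,z)$. For each triple, build a separate derivation of $H$ in three stages.
\begin{enumerate}
\item Weaken away everything except $z:[a]\theta$ and the antecedent formulas $z:[a]\varphi$. Apply ($\square$R) with a label $z'\in L\setminus\{z\}$. Apply ($\square$L) to each antecedent box, keeping $z\R{a}z'$, and then weaken this atom away. This leaves $\Gamma'\seq z':\theta$, where $\Gamma'=\{z':\varphi\mid z:[a]\varphi\in\Gamma_H\}$.
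\item Apply Lemma~\ref{lem:unfold} with empty $\Delta$. This leaves $\Gamma',z':T\seq z':\chi$ for each exit $(T,\chi)$ of $\theta$.
\item Above each of these leaves, place its own copy of the derivation from Lemma~\ref{lem:sat}.
\end{enumerate}
Let $H'$ be an open leaf above the exit $(T,\chi)$. If $H'\notin W$, leave it open.

Suppose that $H'\in W$. It contains $\Gamma'$ in its antecedent and has no relational atoms, so $(H',z')$ is an $a$-successor of $(H,z)$. Also $z':T\subseteq\Gamma_{H'}$ and $z':\chi\in\Delta_{H'}$. If $\chi$ were fulfilled at $(H',z')$, then (F3) and (F2) would fulfil $[a]\theta$ at $(H,z)$. So $\chi$ is not fulfilled, and by (F1) it is a box. Since $\chi$ is final, $(H',z',\chi)\in B$. Link the leaf to the derivation for this triple.

The resulting graph is of small size. An infinite path either stays eventually within one derivation from stage 2 or 3, where the trace condition holds, or passes through stage 1 infinitely often. In the latter case, follow the third component of the current triple. It is rewritten in stages 1 and 2 and is untouched in stage 3, at the end of which it is the third component of the next triple. So Lemma~\ref{lem:thread} applies. Taking as root the derivation for a triple that witnesses the given defect proves the lemma. \qed
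\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $W_0$ be the set of all saturated sequents. Obtain $W_{i+1}$ by removing the defective members of $W_i$. After a small number of rounds this stabilises at a set $W$, possibly empty, with no defective members.

Apply Lemma~\ref{lem:sat} to $S$. If some open leaf lies in $W$, then Lemma~\ref{lem:truth} gives a finite model falsifying that leaf, and hence $S$. Otherwise, take one derivation from Lemma~\ref{lem:elim} for each removed sequent, and link every open leaf to the derivation for its sequent. The open leaves of the derivation for a sequent removed in round $i$ were removed in earlier rounds. So these links form no cycle, and we obtain a plain proof of $S$.

Fulfilment is a reachability problem in a graph of small size, so the whole construction takes time $2^{O(\ell n)}$. \qed
\end{proof}

\subsection*{Limits of Cut-free Proofs}

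\begin{proof}[of Theorem~\ref{thm:lower}]
Call a formula \emph{Horn} if it is built from atomic propositions by conjunction and test-free boxes. In a cut-free proof of ${}\seq x:\theta_k$, all antecedent formulas are Horn. Each succedent formula is $\theta_k$, a subformula of $\kappa$, or of the form $[c]^j\kappa$ or $[d][c]^j\kappa$ with $d\in\{a,b\}$. There are thus no trace values, and every path is finite.

For a sequent $\Gamma\seq\Delta$, let $\Gamma^+=\Gamma\cup\{y:\lambda_1\mid y:\theta_k\in\Delta\}$. Write $\Gamma^+\models A$ if $\Gamma^+\seq A$ is valid. For $w\in\{a,b\}^k$, let $\m_w$ have states $0,\dots,k$ and one $w_i$-edge from $i-1$ to $i$ for each $i$. Let $p_i$ hold everywhere if $w_i=a$ and nowhere otherwise, and similarly for $q_i$ and $b$. Then $\lambda_1$ holds at $0$.

Call a premise of ($\square$R) \emph{$w$-critical} if $\Gamma^+$ is true in $\m_w$ under some valuation and $\Gamma^+\models y:\kappa$ for some $y$. Such a premise has at least two labels.

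No sequent is critical for two different words $w,w'$. Indeed, consider the product $\m_w\times\m_{w'}$, where an edge or atom holds iff it holds in both components. A Horn formula true in both components is true in the product, so $\Gamma^+$ is satisfiable there. But if $w_i\ne w'_i$, then $p_i\vee q_i$, and hence $\kappa$, is false throughout the product.

It remains to find a $w$-critical sequent for each $w$. Suppose there is none. We build a path, with a valuation $h$ for each of its sequents, such that:
\begin{enumerate}
\item[(i)] $\Gamma^+$ is true in $\m_w$ under $h$;
\item[(ii)] $h(y)=0$ if $y:\theta_k\in\Delta$; $h(y)=k-j$ if $y:[c]^j\kappa\in\Delta$ with $j\ge1$; and $h(y)=k-j-1$ and $d=w_{k-j}$ if $y:[d][c]^j\kappa\in\Delta$ with $d$ atomic;
\item[(iii)] $\Gamma^+\not\models y:\chi$ whenever $y:\chi\in\Delta$ and $\chi$ is a subformula of $\kappa$.
\end{enumerate}
Start with $h(x)=0$. At ($\cup$R), follow $w$. At ($\wedge$R), choose a conjunct that is not entailed. All other applicable rules have one premise. At ($\square$R), send the fresh label to the next state. At (Subst), compose $h$ with the substitution. These choices preserve (i) and (ii). A new formula $y:\kappa$ produced by ($\square$R) satisfies (iii), since the premise is not critical. New formulas produced by ($\wedge$R) and ($\vee$R) satisfy it too.

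Existing instances of (iii) also persist. For (Subst), this is because substitution preserves entailment. For ($\square$R), take a countermodel to $\Gamma^+\seq y:\chi$ and interpret the fresh label by a new successor state, with all atoms true and no outgoing edges. This preserves the truth of Horn formulas and the falsity of $\chi$. For every other rule, $\Gamma^+$ of the premise follows from $\Gamma^+$ of the conclusion.

Only atomic propositions can occur on both sides of a sequent, and (iii) excludes this. So the path never reaches an axiom, contradicting its finiteness. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:converse}]
Let $\psi=\neg[(a^-)^*]\neg p$. Applying ($*$R) and ($\square$R) repeatedly produces the sequents
\[
x_0:p,\ x_0\R{a}x_1,\ \dots,\ x_{j-1}\R{a}x_j\seq x_j:[a^*]\psi .
\]
The first premise of each ($*$R) has a finite proof: move $[(a^-)^*]\neg p$ to the left and propagate it back to $x_0$. The only infinite path has a progressing trace. This is the infinitary proof.

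Now suppose that a cut-free proof has at most $K\ge1$ labels in each sequent. We build a path, with a map $h$ from the labels of each sequent to $\{0,\dots,K\}$. Call $y$ \emph{detached} if no chain of zero or more antecedent atoms leads to $y$ from a label with value $0$. We maintain:
\begin{enumerate}
\item[(i)] $h(z)=h(y)+1$ for each antecedent atom $y\R{a}z$;
\item[(ii)] $h(y)=0$ if $y:p\in\Gamma$, and $h(y)<K$ if $y:[a][a^*]\psi\in\Delta$;
\item[(iii)] every labelled formula has a detached label, except possibly $p$ on the left and $[a^*]\psi$ and $[a][a^*]\psi$ on the right;
\item[(iv)] $\bot$ does not occur as an antecedent formula.
\end{enumerate}
Start with $h(x)=0$. At ($*$R) on $y:[a^*]\psi$, take the second premise if $h(y)<K$ and the first if $h(y)=K$. In the latter case $y$ is detached, because by (i) a chain from value $0$ would contain $K+1$ labels. At ($\to$L), which applies only to $\neg p$, take the premise with $p$ on the right. At ($\square$R), give the fresh label the next value. At (Subst), compose $h$ with the substitution.

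Detached labels stay detached. Rule ($\square$R) adds only an atom ending in a fresh label, and a chain in the premise of (Subst) maps to a chain in its conclusion. The right rule for $a^-$ never applies. Its left rule passes a formula from a detached label to a predecessor, which is also detached. So the invariants persist.

The only expression that could occur on both sides is $y:p$. Its label would have value $0$ and be detached, which is impossible. With (iv), this shows that the path is infinite. Its trace values have the forms $y:[a^*]\psi$ and $y:[a][a^*]\psi$. Along a trace $h(y)$ never decreases, and it increases between any two progress points. So no trace progresses infinitely often, a contradiction. \qed
\end{proof}

\subsection*{Soundness and Named Models}

\begin{proof}[of Theorem~\ref{thm:sound}]
Fix a model $\m$ and a valuation. Consider the following steps between pairs of a state and a formula:
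\begin{itemize}
\item from $(s,\theta)$ to $(s,\theta')$, if $\theta\unf\theta'$ and any guard is true at $s$;
\item from $(s,[\alpha]\varphi)$ to $(t,\varphi)$, if $(s,t)\in\alpha^\m$ and $\alpha$ is atomic, an intersection, a converse or $\U$.
\end{itemize}
A \emph{run} is a finite sequence of steps ending in a pair $(t,\chi)$, where $\chi$ is not a box and is false at $t$. Steps preserve falsity backwards. By induction on $\alpha$, if $(s,t)\in\alpha^\m$ then steps lead from $(s,[\alpha]\varphi)$ to $(t,\varphi)$. Hence $\theta$ is false at $s$ iff a run starts at $(s,\theta)$. In that case let $d(s,\theta)$ be the length of a shortest run.

Every run from $(s,[\alpha]\varphi)$ later passes through a pair $(t,\varphi)$ with $(s,t)\in\alpha^\m$. To see this, take the first pair $(t,\varphi)$ with as few leading boxes as $\varphi$. Each earlier formula has the form $[\gamma_1]\cdots[\gamma_j]\varphi$, and by backwards induction $\gamma_1;\dots;\gamma_j$ relates its state to $t$.

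Suppose the root of a proof is falsified. We follow a path of falsified sequents. At a right rule for a box, take a shortest run for the principal formula. For ($\square$R), assign the state $t$ above to the fresh label. For the other such rules, take the premise given by the first step of the run. In both cases the new succedent formula has a strictly smaller value of $d$. Every other rule has a falsified premise under the same valuation or, for (Subst), under its composite with the substitution. The value of $d$ at trace values that are not principal does not change.

Axioms are valid, so the path is infinite. Along any trace $d$ never increases, and it decreases at each progress point. This contradicts the trace condition. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:ind}]
Let $S(z_1)$ be $\Gamma,A(z_1)\seq\Delta,A(y),z_1:[\alpha^*]\neg y$, and apply ($*$R). In the first premise, ($\to$R) puts $z_1:y$ on the left. Then $({=}\mathrm{L})$ turns $A(z_1)$ into $A(y)$, and weakenings lead to an axiom. In the second premise, ($\square$R) gives
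\[
z_1\R{\alpha}z_2,\ \Gamma,A(z_1)\seq\Delta,A(y),z_2:[\alpha^*]\neg y .
\]
This follows by a cut on $A(z_2)$ from the assumed sequent and $S(z_2)$. In turn $S(z_2)$ follows from $S(z_1)$ by (Subst), closing a cycle. The trace on $[\alpha^*]\neg y$ progresses on each circuit, so $S(z_1)$ is provable.

By (Subst), $S(x)$ is provable. Cut it with $x:[\alpha^*]\neg y,\ x\R{\alpha^*}y\seq{}$, which follows by ($\square$L), ($\to$L), $({=}\mathrm{R})$ and ($\bot$). \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:named}]
Extend the given sequent through an increasing chain of unprovable sequents. Schedule every instance of the following tasks infinitely often.
\begin{enumerate}
\item Add a given expression to one of the two sides. By (Cut), one choice remains unprovable.
\item If $x:[\alpha]\varphi$ is on the right, add $x\R{\alpha}y$ on the left and $y:\varphi$ on the right, with $y$ fresh. This is justified by ($\square$R).
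\item If $A(x)$ and $x\R{\alpha^*}y$ are on the left and $A(y)$ is on the right, add $A(z_1)$ and $z_1\R{\alpha}z_2$ on the left and $A(z_2)$ on the right, with $z_1,z_2$ fresh. This is justified by Lemma~\ref{lem:ind}.
\end{enumerate}
Call an expression \emph{true} if it eventually appears on the left. The others are exactly those that appear on the right. By weakening, a provable sequent whose antecedent is true has a true member in its succedent.

Put $x\sim y$ if $x:y$ is true. The sequent $x:y,A\seq B$ is provable whenever $A\{x/y\}=B\{x/y\}$. With $({=}\mathrm{R})$, this makes $\sim$ an equivalence relation that respects truth. Let the states of $N$ be its classes, let each label name its class, and read $\varphi^N$ and $\alpha^N$ off the true expressions.

The clauses for nominals, the connectives, $\cap$, converse and $\U$ follow from their rules. The clause for boxes follows from ($\square$L) and task 2. In particular, $x\R{\alpha}y$ is true iff $x:[\alpha]\neg y$ is not. Applying the left and right program rules to $[\alpha]\neg y$ therefore gives the clauses for composition, choice and tests, and also
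\[
(\alpha^*)^N=\mathrm{Id}\cup(\alpha^N\circ(\alpha^*)^N),
\]
where composition is read from left to right. So $(\alpha^*)^N$ is reflexive and contains $\alpha^N$.

Task 3 gives (Q2). Finally, each set $([\alpha^*]\neg y)^N$ is definable and closed under $\alpha^N$, and hence under $(\alpha^*)^N$. This says that $(\alpha^*)^N$ is transitive. \qed
\end{proof}

\subsection*{Standardisation}

We prove Lemma~\ref{lem:standard}. Fix a quasi-model $N$ falsifying $S$. Let $E$ be the finite set of formulas and programs occurring in $S$, including all subformulas and subprograms. Give atomic programs, tests and $\U$ \emph{rank} $r=0$, and put
\begin{gather*}
r(\alpha\cup\beta)=r(\alpha\cap\beta)=\max(r(\alpha),r(\beta)),\qquad r(\alpha^-)=r(\alpha),\\
r(\alpha;\beta)=1+\max(r(\alpha),r(\beta)),\qquad r(\alpha^*)=1+r(\alpha).
\end{gather*}
Choose $K\ge2$ so that every program in $E$ has rank at most $K-2$.

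Let $\bar e$ list the states named by the labels occurring in $S$. A \emph{boundary} is a tuple consisting of $\bar e$ followed by two states of $N$. For boundaries $\bar c,\bar d$ and states $u,v,u',v'$, define relations $\preceq_k$ as follows.
\begin{itemize}
\item $(\bar c;u,v)\preceq_0(\bar d;u',v')$ if the entrywise map $\bar c\,uv\mapsto\bar d\,u'v'$ is a well-defined function that preserves $\alpha^N$ for programs $\alpha\in E$, and preserves and reflects $\varphi^N$ for formulas $\varphi\in E$.
\item $(\bar c;u,v)\preceq_{k+1}(\bar d;u',v')$ if this holds for $\preceq_0$ and, for each $w$, there is $w'$ with $(\bar c;u,w)\preceq_k(\bar d;u',w')$ and $(\bar c;w,v)\preceq_k(\bar d;w',v')$.
\end{itemize}
By induction, $\preceq_k$ is reflexive, contains $\preceq_{k+1}$, and is preserved when both pairs are reversed. It follows that
\begin{equation}\label{eq:diag}
(\bar c;u,v)\preceq_k(\bar d;u',v')\quad\text{implies}\quad(\bar c;u,u)\preceq_k(\bar d;u',u'),
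\end{equation}
and likewise for $v$ and $v'$. The next proof uses the familiar translation of three-variable formulas into relational terms \cite{TG87}.

\begin{lemma}[Types]\label{lem:types}
There is an equivalence relation $\equiv$ on boundaries with the following properties.
\begin{enumerate}
\item[(a)] If $\bar c\equiv\bar d$, then $\bar c\mapsto\bar d$ is a bijection between their sets of entries that preserves and reflects all members of $E$. Moreover, for all $u,v$ there are $u',v'$ with $(\bar c;u,v)\preceq_{K-2}(\bar d;u',v')$.
\item[(b)] For each $v$ and each union $C$ of classes, $\{u\mid(\bar e,u,v)\in C\}$ is definable.
\end{enumerate}
\end{lemma}

\begin{proof}
Name $\bar e$ by the labels of $S$, and use two further labels as placeholders for the last two entries of a boundary. Write $\pi(\bar d)$ for the program $\pi$ with the placeholders replaced by names of the last two entries of $\bar d$. We construct finite sets $\Pi_k$ of programs such that, for each $(\bar c;u,v)$, some $\pi\in\Pi_k$ satisfies
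\[
(\bar c;u,v)\preceq_k(\bar d;u',v')\iff(u',v')\in\pi(\bar d)^N\qquad\text{for all }\bar d,u',v'.
\]

The relation $\preceq_0$ asks for finitely many facts to be preserved: equalities, memberships in $\alpha^N$, and memberships and non-memberships in $\varphi^N$. A fact linking $u$ and $v$ is expressed by $\top?$, $\alpha$ or $\alpha^-$. A fact about one state, possibly with a boundary entry named $z$, is expressed at that state by a formula $\chi$ among
\[
z,\quad\langle\alpha\rangle z,\quad\langle\alpha^-\rangle z,\quad\langle\alpha\cap\top?\rangle\top,\quad\varphi,\quad\neg\varphi .
\]
If that state is $u$, use the program $\chi?;\U$. If it is $v$, use $\U;\chi?$. If it is a boundary entry named $z'$, use $\U;(z'\wedge\chi)?;\U$. Let $\Pi_0$ contain an intersection for each set of these programs, with $\U$ for the empty set.

For $k+1$, use $\pi_0\cap\bigcap_w(\pi_{u,w};\pi_{w,v})$. Here $\pi_0\in\Pi_0$ describes $(\bar c;u,v)$, and $\pi_{u,w},\pi_{w,v}\in\Pi_k$ describe $(\bar c;u,w)$ and $(\bar c;w,v)$. After repetitions are omitted, there are finitely many such programs. No iteration is introduced, so the semantic clauses of $N$ give the required equivalence.

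For $\bar c=(\bar e,s,t)$ and $\bar d=(\bar e,s',t')$, put $\bar c\equiv\bar d$ if
\[
(s,s)\in\pi(\bar c)^N\iff(s',s')\in\pi(\bar d)^N\qquad\text{for all }\pi\in\Pi_K.
\]
Then $(\bar c;s,s)\preceq_K(\bar d;s',s')$, and conversely. This gives the first part of (a). Given $u$, the definition of $\preceq_K$ and \eqref{eq:diag} give $u'$ with $(\bar c;u,u)\preceq_{K-1}(\bar d;u',u')$. One more use of the definition gives $v'$.

For (b), let $y$ name $v$ and let $z$ be a new label. The set is defined, with respect to $z$, by a Boolean combination of the formulas $\langle\pi\rangle z$, where $\pi\in\Pi_K$ has its placeholders replaced by $z$ and $y$. \qed
\end{proof}

\paragraph{The model.}
Take a rooted tree in which every node has one child for each ordered pair $\bar c\equiv\bar d$. Place a copy of $N$ at each node. A \emph{point} $(t,u)$ is the state $u$ in the copy $t$. Along the edge for $(\bar c,\bar d)$, identify $\bar c$ in the parent entrywise with $\bar d$ in the child. The states of $\m$ are the resulting classes of points.

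Each edge identifies points by a partial bijection, so backtracking in a sequence of identifications cancels. We obtain:
\begin{quote}
($\dagger$) A state has at most one point in each copy. If it occurs in two copies, it occurs in all copies and boundaries on the path between them.
\end{quote}
By Lemma~\ref{lem:types}(a), whether a member of $E$ holds in $N$ of given states is therefore independent of the copy containing them. Interpret each $p\in E$ and $a\in E$ by the union of its interpretations in the copies. Interpret the labels of $S$ by $\bar e$, which all copies share.

\paragraph{Transports.}
Let $t,t'$ be adjacent, in either direction, with $\bar c$ in $t$ glued to $\bar d$ in $t'$. A \emph{$k$-move} takes $(t,u)$ to a point $(t',u')$ with $(\bar c;u,u)\preceq_k(\bar d;u',u')$. Moves exist for $k\le K-2$. They preserve and reflect the formulas of $E$. A move from a boundary entry does not change the state of $\m$.

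A \emph{$k$-transport} of a point to a copy $m$ is a sequence of $k$-moves along the simple path to $m$. For points $P,Q$, write $P\rel{\alpha}{k}Q$ if the following holds for every $m$ on the path between their copies: the results of any $k$-transports of $P$ and $Q$ to $m$ are related by $\alpha^N$. Three properties are immediate.
\begin{enumerate}
\item[(T1)] For points in the same copy, $\rel{\alpha}{k}$ is just $\alpha^N$.
\item[(T2)] $P\rel{\alpha}{k}Q$ implies $P\rel{\alpha}{k+1}Q$.
\item[(T3)] If $P\rel{\alpha}{k}Q$ and their copies differ, the relation persists when either point makes a $k$-move towards the other.
\end{enumerate}

\begin{lemma}[Folding]\label{lem:fold}
\begin{enumerate}
\item[(a)] If $\alpha;\beta\in E$, $k+1=r(\alpha;\beta)$ and $P_0\rel{\alpha}{k}P_1\rel{\beta}{k}P_2$, then $P_0\rel{\alpha;\beta}{k+1}P_2$.
\item[(b)] If $\alpha^*\in E$, $k+1=r(\alpha^*)$ and $P_0\rel{\alpha^*}{k}\cdots\rel{\alpha^*}{k}P_n$, then $P_0\rel{\alpha^*}{k+1}P_n$.
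\end{enumerate}
\end{lemma}

\begin{proof}
We treat both parts together, with $n=2$ in (a). Fix $m$ on the path between the copies of $P_0$ and $P_n$, and fix $(k+1)$-transports of these two points to $m$. We use induction on the size of the subtree spanned by the copies of the $P_i$. If this is a single node, use (T1) with the clause for composition or with (Q1).

Otherwise, choose a leaf $t\ne m$ of the subtree, with neighbour $t'$ in it, where $\bar c$ in $t$ is glued to $\bar d$ in $t'$. The points $P_0$ and $P_n$ do not both lie in $t$, since then $m=t$. Consider each maximal block of consecutive points lying in $t$. In (a) it has at most two points. In (b), (T1) and transitivity let us delete all but its first and last points. We move each block to $t'$ as follows.
\begin{itemize}
\item A single point makes a $k$-move. If it is $P_0$ or $P_n$, use the first move of its fixed transport.
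\item A pair $(u,v)$ is replaced by $(u',v')$ with $(\bar c;u,v)\preceq_k(\bar d;u',v')$. If the pair contains neither $P_0$ nor $P_n$, use Lemma~\ref{lem:types}(a). Otherwise, move that end point by the first move of its fixed transport, and obtain the other point from the definition of $\preceq_{k+1}$.
\end{itemize}
The relation within a pair is preserved, because its program belongs to $E$. By \eqref{eq:diag} each point has made a $k$-move, so (T3) preserves the relations between a block and its neighbours.

The new sequence spans a smaller subtree. The node $m$ still lies between its ends, and what remains of the fixed transports takes these ends to the same points of $m$. The induction hypothesis applies. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:standard}]
We prove the following by simultaneous induction on the formulas and programs in $E$, applying relations of $\m$ to points through their states.
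\begin{enumerate}
\item[(A)] $\varphi$ holds in $\m$ at $(t,u)$ iff $u\in\varphi^N$.
\item[(B)] If $(u,v)\in\alpha^N$, then $\alpha^\m$ relates $(t,u)$ to $(t,v)$ for every $t$.
\item[(C)] If $\alpha^\m$ relates $P$ to $Q$, then $P\rel{\alpha}{r(\alpha)}Q$.
\end{enumerate}
With (T1), these show that each expression of $S$ has the same truth value in $\m$ as in $N$, which proves the lemma.

\emph{Claim (A).} Atoms, nominals and connectives are immediate from the construction and ($\dagger$). If $u\notin([\alpha]\varphi)^N$, then (B) and the hypothesis for $\varphi$ refute $[\alpha]\varphi$ at $(t,u)$. Conversely, suppose that $\alpha^\m$ relates $(t,u)$ to a point $Q$ where $\varphi$ is false. Take an $r(\alpha)$-transport of $Q$ to $t$, ending at $(t,v)$. Then $(u,v)\in\alpha^N$ by (C). Also $v\notin\varphi^N$, by the hypothesis for $\varphi$ and since moves reflect $\varphi$. So $u\notin([\alpha]\varphi)^N$.

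\emph{Claim (B).} Only iteration needs an argument. Let $(u,v)\in(\alpha^*)^N$ and fix $t$. Let $X$ be the set of states $w$ of $N$ for which there are a copy $t'$ and a boundary $(\bar e,w',v')\equiv(\bar e,w,v)$ such that:
\begin{itemize}
\item $(t',v')$ is the same state of $\m$ as $(t,v)$; and
\item $(t',w')$ is reachable from $(t,u)$ by finitely many $\alpha^\m$-steps.
\end{itemize}
By Lemma~\ref{lem:types}(b), $X$ is definable, and clearly $u\in X$.

Let $w\in X$, with witnesses as above, and let $(w,w_1)\in\alpha^N$. Take the child $t''$ of $t'$ for the pair $(\bar e,w',v')\equiv(\bar e,w,v)$. Then $(t'',w)$ is identified with $(t',w')$, and $(t'',v)$ with $(t',v')$. By (B) for $\alpha$, the point $(t'',w_1)$ is an $\alpha^\m$-successor of $(t'',w)$. So $t''$ and $(\bar e,w_1,v)$ witness $w_1\in X$.

Thus $X$ is closed under $\alpha^N$, and (Q2) gives $v\in X$. A boundary $(\bar e,w',v')$ equivalent to $(\bar e,v,v)$ has $w'=v'$. Hence $(t,v)$ is reachable from $(t,u)$ in finitely many $\alpha^\m$-steps.

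\emph{Claim (C).} Suppose first that $\alpha=a$. Some copy contains the states of both $P$ and $Q$, related by $a^N$. Let $f$ be the median in the tree of this copy and the copies of $P$ and $Q$. By ($\dagger$), each of the two states occurs all along the path from the copy of its point to $f$, and they are related by $a^N$ in $f$.

Let $m$ lie between the copies of $P$ and $Q$, say between $f$ and the copy of $Q$; the other case is symmetric. A transport of $Q$ to $m$ does not change its state. A transport of $P$ reaches $f$ without changing its state. Each further move crosses a boundary containing the state of $Q$, and so preserves the $a^N$-edge to that state. This proves the atomic case.

If $P$ and $Q$ are the same state, then by ($\dagger$) their transports to any copy between them coincide and retain that state. With (A), this proves the case of tests. With (Q1), it also covers an iteration with zero steps.

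The case of $\U$ is trivial. Choice, intersection and converse follow from the induction hypothesis and (T2). For composition and for an iteration with at least one step, choose points for the intermediate states. Apply the induction hypothesis to each step, using $\alpha^N\subseteq(\alpha^*)^N$ in the case of iteration. Then apply (T2) and Lemma~\ref{lem:fold}. \qed
\end{proof}

\end{document}
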